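\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
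\newcommand{\rk}{\operatorname{rk}}

\title{The Integral Pure Cohomology of Multiplicative Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of McGerty and Nevins, tautological classes generate the rational pure cohomology of the stable locus of a multiplicative quiver variety. We determine both generators and relations, over the integers. If the dimension vector is indivisible and semistability implies stability, the Chow ring and the integral pure cohomology are both isomorphic to the integral cohomology ring of the Nakajima quiver variety. This is an integral form of Hausel's purity conjecture, valid for every quiver. If the dimension vector has divisibility $d$, the two rings agree after inverting $d$, and their ranks are the coefficients of the Kac polynomial. We also treat stable loci at non-generic parameters, and show that integral generation can fail when $d>1$.
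\end{abstract}

\maketitle

\section{Introduction}
Let $Q=(I,\Omega)$ be a finite quiver, with loops allowed, and let $\alpha\neq0$ be a dimension vector. Choose $q\in(\C^\times)^I$ with $q^\alpha=1$ and $\theta\in\Q^I$ with $\theta\cdot\alpha=0$. The {\em multiplicative quiver variety} $\cM^q_\theta(\alpha)$ parameterizes $\theta$-semistable modules of dimension $\alpha$ over the multiplicative preprojective algebra $\Lambda^q$ of \cite{CBS}. We write $\cM^q_\theta(\alpha)^\st$ for its stable locus, and $\cM^q_\theta(\alpha)^\circ$ for the open subset where the loops in $\Omega$ act invertibly. Character varieties of punctured surfaces are of the latter form. The additive counterparts are the Nakajima quiver varieties $\fM^\lambda_\theta(\alpha)$, where $\lambda\in\C^I$ and $\lambda\cdot\alpha=0$.

\subsection{Results}
The stable locus carries a principal bundle for $\G=\big(\prod_iGL(\alpha_i)\big)/\Gm$. The main theorem of \cite{MN} says that $H^*(B\G,\Q)$ surjects onto the pure cohomology $PH^*(U,\Q)=\bigoplus_kW_kH^k(U,\Q)$ of any connected open subset $U$ of the stable locus. That paper asks for the image of $H^*(B\G,\Z)$. It also leaves open the kernel, which is the subject of Hausel's purity conjecture \cite{HRV,HLRV1}. We address both questions.

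For a smooth variety $U$, let $A^*(U)$ be its integral Chow ring. Let $PH^*(U,\Z)$ be the image of $H^*(\overline U,\Z)\to H^*(U,\Z)$ for any smooth compactification $\overline U$. This is the lowest step of the integral weight filtration of \cite{GS}. Put
\[
d=\gcd(\alpha_i),\qquad \ell=1-\sum_{i\in I}\alpha_i^2+\sum_{a\in\Omega}\alpha_{s(a)}\alpha_{t(a)}.
\]
If $d=1$ then $\prod_iGL(\alpha_i)\cong\G\times\Gm$, and so $A^*(B\G)=H^*(B\G,\Z)$.

\begin{thm}\label{thm:gen}\mbox{}
\begin{enumerate}
\item For every open $U\subseteq\cM^q_\theta(\alpha)^\st$, the cokernels of
\[
A^*(B\G)\to A^*(U)\qquad\text{and}\qquad A^*(B\G)\to PH^*(U,\Z)
\]
are killed by $d$. In particular, for $d=1$ the image of $H^*(B\G,\Z)$ is exactly $PH^*(U,\Z)$.
\item The factor $d$ cannot be omitted in general. For one vertex with two loops, $\alpha=2$ and $q=1$, we have $PH^2(\cM^1_0(2)^\st,\Z)\neq0=H^2(B\G,\Z)$.
\end{enumerate}
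\end{thm}

Our main result describes the relations. Call $\theta$ {\em generic} if $\theta\cdot\beta\ne0$ for $0<\beta<\alpha$. When $d=1$, let $\fM(\alpha)$ denote $\fM^0_{\theta'}(\alpha)$ for any generic $\theta'$. Let $\mathsf a_\alpha(y)$ be the Kac polynomial, which counts absolutely indecomposable representations of $Q$ of dimension $\alpha$ over $\mathbb F_y$.

\begin{thm}\label{thm:main}
Suppose that $\cM^q_\theta(\alpha)=\cM^q_\theta(\alpha)^\st$, and let $U$ be $\cM^q_\theta(\alpha)$ or $\cM^q_\theta(\alpha)^\circ$.
\begin{enumerate}
\item If $d=1$, there are isomorphisms of torsion-free $H^*(B\G,\Z)$-algebras
\[
A^*(U)\;\cong\;PH^*(U,\Z)\;\cong\;H^*(\fM(\alpha),\Z).
\]
\item For any $d$, the cycle map $A^*(U)[1/d]\to PH^*(U,\Z)[1/d]$ is an isomorphism of free $\Z[1/d]$-modules, and $\sum_k\rk A^k(U)\,y^{\ell-k}=\mathsf a_\alpha(y)$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}\mbox{}
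\begin{enumerate}
\item Theorem \ref{thm:main} applies to $GL_n$-character varieties of any genus with generic semisimple monodromy at one or more punctures. Here $Q$ is the comet-shaped quiver of \cite{HLRV1}, and $d$ is the greatest common divisor of the eigenvalue multiplicities.
\item In Theorem \ref{thm:main}(1), the algebraic Grothendieck group $K_0(U)$ is free of rank $\mathsf a_\alpha(1)$, and is spanned by the bundles associated to representations of $\G$.
\end{enumerate}
\end{corollary}

With rational coefficients, the comparison survives in the presence of strictly semistable modules.

\begin{thm}\label{thm:walls}
Let $d=1$, and let $q,\theta$ be arbitrary. Then $A^*(\cM^q_\theta(\alpha)^\st)_\Q\cong PH^*(\cM^q_\theta(\alpha)^\st,\Q)$. As a quotient of $H^*(B\G,\Q)$, this ring depends on $q$ only through the set $\{0<\beta<\alpha\mid\theta\cdot\beta=0,\ q^\beta=1\}$. If this set equals $\{0<\beta<\alpha\mid\theta\cdot\beta=\lambda\cdot\beta=0\}$, for instance if $q=1$ and $\lambda=0$, then
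\[
PH^*(\cM^q_\theta(\alpha)^\st,\Q)\cong PH^*(\fM^\lambda_\theta(\alpha)^\st,\Q).
\]
\end{thm}

The closest earlier result on relations is due to Schiffmann and Vasserot \cite{SV}. Using the $P=W$ theorem, they compute the rational pure Betti numbers of twisted character varieties, which is the one-vertex case of the formula in Theorem \ref{thm:main}(2). They leave general punctures open. The rational conjecture in genus zero with $d=1$ is the subject of the preprint \cite{Ko}. On the additive side, tautological generation is proved in \cite{MNK}, and for BPS cohomology in \cite{DH,SV}. Integral generators for moduli of sheaves were found by Markman \cite{Ma}.

Two questions remain open here. We do not determine the rings of Theorem \ref{thm:main} at primes dividing $d$, and we do not prove Theorem \ref{thm:walls} integrally or for $d>1$.

\subsection{Method of Proof}
Generation is proved in Section \ref{sec:gen} by the strategy of \cite{MNK,MN}: one compactifies by representations of an acyclic quiver and expresses the graph of the embedding as a Chern class. We use a different quiver; see Remark \ref{rem:MN}.

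The main step is to show that additive relations hold in the multiplicative Chow ring. We pair the moment map with a nilpotent element $\omega$ and study Chow groups with the resulting potential. In the additive case the potential is quadratic for fixed $\omega$. This underlies Hausel's Fourier transform \cite{Ha} and the use of dimensional reduction in \cite{Da2,SV}. In the multiplicative case it is not quadratic. We show in Section \ref{sec:pot} that its Chow group is nevertheless generated by the class of a single linear subspace. It follows in Section \ref{sec:rel} that specialization to the additive case is an isomorphism.

In Section \ref{sec:low} we show that there are no further relations. A Bruhat decomposition in the style of Mellit \cite{Me}, together with a weight argument, reduces this to $q=1$, where the variety degenerates to $\fM(\alpha)$. Section \ref{sec:proofs} completes the proofs.

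\subsection{Notation}
We work over $\C$, and use the intersection theory of \cite{Fu} in its equivariant form \cite{EG}. Equivariant Chow groups are graded by dimension in the quotient stack, and $e(-)$ denotes the top Chern class. The groups $PH^*(-,\Z)$ contain cycle classes, are preserved by pullback and proper pushforward, and restrict surjectively to open subsets; this is seen by choosing compatible compactifications. Rationally they give $PH^*(-,\Q)$ \cite[3.2.17]{De}. We often use that in a smooth family a compact topological cycle in one fiber moves to all nearby fibers.

\section{Quivers, Moment Maps, and Flags}

\subsection{A Family of Moment Maps}
Let $H=\Omega\sqcup\overline\Omega$ be the arrows of the double of $Q$, with involution $h\mapsto h^*$. Put $\epsilon=1$ on $\Omega$ and $\epsilon=-1$ on $\overline\Omega$, and fix any total order on $H$. Write
\[
V_i=\C^{\alpha_i},\qquad R=R(\alpha)=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)}),\qquad G=\prod_iGL(V_i).
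\]
For a subgroup $P\subseteq G$ containing the scalars, put $\overline P=P/\Gm$.

For $\hbar\in\C$, let $X_\hbar\subseteq R$ be the open set where all $g_h=1+\hbar x_hx_{h^*}$ are invertible. If $h_1<\dots<h_n$ are the arrows with target $i$, set $u_0=1$ and $u_j=g_{h_1}^{\epsilon(h_1)}\cdots g_{h_j}^{\epsilon(h_j)}$. Set $p_{h_j}=u_{j-1}$ if $\epsilon(h_j)=1$, and $p_{h_j}=u_j$ otherwise. Define $\Phi_\hbar:X_\hbar\to G$ and $\mu_\hbar:X_\hbar\to\fg$ by
\[
\Phi_{\hbar,i}=u_n,\qquad \mu_{\hbar,i}=\sum_{t(h)=i}\epsilon(h)\,p_hx_hx_{h^*}.
\]
Then $\Phi_\hbar=1+\hbar\mu_\hbar$, and $\mu_0$ is the additive moment map. For $\hbar\neq0$, rescaling the arrows of $\overline\Omega$ identifies $(X_\hbar,\Phi_\hbar)$ with $(X_1,\Phi_1)$. The polynomial $\delta_\hbar(y)=(\det(1+\hbar y)-1)/\hbar$, with $\delta_0=\tr$, vanishes on the image of $\mu_\hbar$.

A point of $R$ is {\em stable} if $\theta\cdot\dim V'>0$ for all proper nonzero subrepresentations $V'$. A {\em parameter} is a pair $c=(\hbar,\lambda)$, with $\lambda\in\C^I\subseteq\fg$, such that $q=1+\hbar\lambda$ is invertible and $\delta_\hbar(\lambda)=0$. Put
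\[
M_c=\mu_\hbar^{-1}(\lambda)^\st/\G .
\]
This is $\cM^q_\theta(\alpha)^\st$ for $\hbar\ne0$, and $\fM^\lambda_\theta(\alpha)^\st$ for $\hbar=0$.

\subsection{An Acyclic Quiver and the Ext-Complex}
Let $\Gamma$ be the quiver with vertices $(i,0),(i,3)$ for $i\in I$ and $(h,1),(h,2)$ for $h\in H$, and with arrows
\begin{gather*}
(t(h),0)\xrightarrow{\tau}(h,1)\xrightarrow{\tau}(h,2)\xrightarrow{p_h}(t(h),3),\qquad (i,0)\xrightarrow{u_0}(i,3),\\
(s(h),0)\xrightarrow{x_h}(h,1),\qquad (h^*,1)\xrightarrow{x_h}(h,2).
\end{gather*}
Put $G_h=\tau^2+\hbar x_hx_{h^*}$, going from $(t(h),0)$ to $(h,2)$. A representation $W$ of $\Gamma$ is {\em admissible} if:
\begin{enumerate}
\item[(a)] $\tau x_h=x_h\tau$ for all $h$;
\item[(b)] for each $i$ there are maps $u_1,\dots,u_n:W_{i,0}\to W_{i,3}$ such that, for $h=h_j$, the pair $(u_{j-1},u_j)$ is $(p_h\tau^2,p_hG_h)$ if $\epsilon(h)=1$, and $(p_hG_h,p_h\tau^2)$ if $\epsilon(h)=-1$.
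\end{enumerate}
It has {\em level $\lambda$} if moreover $\sum_{t(h)=i}\epsilon(h)p_hx_hx_{h^*}=\lambda_iu_0$ for all $i$; then $u_n=q_iu_0$. All of these are linear relations among paths.

A point $V\in X_\hbar$ gives an admissible representation $\widehat V$. It has $V_i$ at $(i,0),(i,3)$ and $V_{t(h)}$ at $(h,1),(h,2)$, with $\tau=u_0=1$. It has level $\lambda$ when $\mu_\hbar(V)=\lambda$. We mark operators on $V$ by a superscript. For admissible $W$ of any dimension, define
\[
\bigoplus_i\Hom(V_i,W_{i,0})\xrightarrow{\partial_0}\bigoplus_h\Hom(V_{s(h)},W_{h,1})\xrightarrow{\partial_1}\bigoplus_i\Hom(V_i,W_{i,3})
\]
by
\[
(\partial_0\phi)_h=\tau\phi x_h^V-x_h\phi,\qquad
\partial_1\psi=\sum_h\epsilon(h)\,p_h(\tau\psi_hx^V_{h^*}+x_h\psi_{h^*})(p_h^Vg_h^V)^{-1}.
\]

\begin{lemma}\label{lem:ext}\mbox{}
\begin{enumerate}
\item $\ker\partial_0=\Hom_\Gamma(\widehat V,W)$, and this holds in families.
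\item If $\xi\in\bigoplus_i\Hom(W_{i,3},V_i)$ is orthogonal to the image of $\partial_1$ under the trace pairing, then $\xi$ extends to a homomorphism $W\to\widehat V$.
\item If $\widehat V$ and $W$ have level $\lambda$, then $\partial_1\partial_0=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\partial_0\phi=0$, then (a) gives $G_h\phi=\tau^2\phi g_h^V$. By (b), $u_j\phi(u_j^V)^{-1}$ is independent of $j$ and equals $p_h\tau^2\phi(p_h^V)^{-1}$. So $(\phi,\tau\phi,\tau^2\phi,u_0\phi)$ is a homomorphism. The converse is clear.

(2) Put $\eta_h=(p_h^V)^{-1}\xi p_h$. Since $g_h^Vx_h^V=x_h^Vg^V_{h^*}$, the vanishing of the coefficient of $\psi_{h^*}$ in $\tr(\xi\partial_1\psi)$ says that $\eta_hx_h=x_h^V\eta_{h^*}\tau$. Using this twice, with (a), gives $\eta_hG_h=g_h^V\eta_h\tau^2$. By (b), $(u_j^V)^{-1}\xi u_j$ is independent of $j$ and equals $\eta_h\tau^2$. So $(\xi u_0,\eta_h\tau,\eta_h,\xi)$ is a homomorphism.

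(3) For $\psi=\partial_0\phi$ we have $\tau\psi_hx^V_{h^*}+x_h\psi_{h^*}=\tau^2\phi x_h^Vx_{h^*}^V-x_hx_{h^*}\phi$. If $\hbar=0$, the sum at $i$ is $u_0\phi\lambda_i-\lambda_iu_0\phi=0$. Otherwise the term of $h_j$ is $\hbar^{-1}\big(u_{j-1}\phi(u^V_{j-1})^{-1}-u_j\phi(u_j^V)^{-1}\big)$, and the sum telescopes to zero.
\end{proof}

Suppose $W=\widehat{V'}$. By the Leibniz rule, $\partial_1(\psi)\Phi_\hbar(V)$ is the off-diagonal block of $\mu_\hbar$ on the extension of $V$ by $V'$ defined by $\psi$. For $V'=V$ this is the differential of $\mu_\hbar$. By (2), $\mu_\hbar$ is therefore a submersion from the stable locus to the smooth hypersurface $\delta_\hbar=0$. Hence the $M_c$ form a smooth family of varieties of dimension $2\ell$.

\subsection{Filtered Representations}\label{sec:HN}
Let $V=V^1\oplus\dots\oplus V^r$. Let $P$ be the stabilizer of the filtration $V^1\subset V^1\oplus V^2\subset\cdots$, with Levi factor $L$ and nilradical $\fu$. Write $R=R_-\oplus R_L\oplus R_+$, where $R_L$ is block diagonal and $R_L\oplus R_+$ preserves the filtration.

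\begin{lemma}\label{lem:affine}
Let $S\subseteq R_L\cap X_\hbar$ be locally closed. Let $\fv=\bigoplus_{a<b}\fv_{ab}\subseteq\fu$ be a subspace stable under right multiplication by $\Phi_\hbar(S)$. Suppose that for $x=(x^a)\in S$ and $a<b$, no nonzero homomorphism $x^a\to x^b$ is orthogonal to $\fv_{ab}$. Then
\[
S\times R_+\to S\times\fu/\fv,\qquad(x,x_+)\mapsto\big(x,\mu_\hbar(x+x_+)-\mu_\hbar(x)\big)
\]
is a composite of affine bundles. The same holds with $\hbar$ varying.
\end{lemma}
\begin{proof}
The block $\mu_{ab}$ is $\partial_1(x_{ab})\Phi_\hbar(x^b)$ plus a function of blocks nearer the diagonal. By Lemma \ref{lem:ext}(2), the first term is surjective modulo $\fv_{ab}$. Replace the coordinates $x_{ab}$ by the $\mu_{ab}$ one at a time, starting farthest from the diagonal.
\end{proof}

In our convention, Harder--Narasimhan (HN) filtrations have semistable subquotients of increasing slopes $\theta\cdot\beta/\sum_i\beta_i$. The HN strata of $R$ are the smooth varieties $G\times^P(R_L^\sst\times R_+)$, where $R_L^\sst=\prod_aR(\beta^a)^\sst$. They can be ordered so that initial unions are open \cite{Re}. Lemma \ref{lem:affine} applies to $R_L^\sst\cap X_\hbar$ with $\fv=0$.

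\subsection{Flags and Legs}\label{sec:legs}
We use the familiar device of encoding flags by legs; compare \cite{CBS,HLRV2,DH}. Fix flags $0=F_{i,0}\subset\dots\subset F_{i,r_i}=V_i$, with stabilizer $P$ and nilradical $\fn$. We now allow $\lambda=(\lambda_{i,k})$ in a parameter $c$ to lie in the center of the Levi subalgebra, and put
\[
Y_c=\mu_\hbar^{-1}(\lambda+\fn).
\]
Choose rational weights $\vartheta_{i,1}<\dots<\vartheta_{i,r_i}$, and set
\[
\vartheta(V')=\sum_{i,k}\vartheta_{i,k}\dim\big(V'_i\cap F_{i,k}\,/\,V'_i\cap F_{i,k-1}\big).
\]
We require $\vartheta(V)=0$. This defines $\vartheta$-(semi)stability for points of $R$. Let $\cY^\vartheta_c$ be the quotient by $\overline P$ of the $\vartheta$-stable locus of $Y_c$.

\begin{lemma}\label{lem:legs}
There are a quiver $Q^+$, obtained by attaching legs to $Q$, and data $\alpha^+=(\dim F_{i,k})$, $\theta^+$, $c^+$ such that $\cY_c^\vartheta\cong M_{c^+}$, compatibly with variation of $c$. Semistable points also correspond, and the tautological principal bundle of $M_{c^+}$ is induced from the $\overline P$-bundle.
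\end{lemma}
\begin{proof}
We omit the index $i$. The leg has arrows $\pi_k:F_{k+1}\to F_k$ in $\Omega^+$, whose opposites $\iota_k$ are placed last in the order. With $q_k=1+\hbar\lambda_k$, its relations are
\[
\Phi_\hbar(1+\hbar\iota_{r-1}\pi_{r-1})^{-1}=q_r,\qquad(1+\hbar\pi_k\iota_k)(1+\hbar\iota_{k-1}\pi_{k-1})^{-1}=q_k/q_{k+1},
\]
or their first-order terms if $\hbar=0$. Let $\kappa_k:F_k\to V$ be the composite of the $\iota$'s. Descending induction gives $(\mu_\hbar-\lambda_k)\kappa_k=q_k\kappa_{k-1}\pi_{k-1}$. So the kernels of the $\kappa_k$ form a submodule supported on the legs.

Take $\theta^+_r=\vartheta_r$ and $\theta^+_k=\vartheta_k-\vartheta_{k+1}<0$ for $k<r$. Semistability forces the $\kappa_k$ to be injective. The relations then say exactly that $x\in Y_c$ and $\pi_{k-1}=q_k^{-1}(\mu_\hbar-\lambda_k)|_{F_k}$. Finally, among submodules with given $V'\subseteq V$, the unique one minimizing $\theta^+$ is $(V'\cap F_k)_k$, where the value is $\vartheta(V')$.
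\end{proof}

Regard $\theta$ as a system of weights constant along each flag, and take $\vartheta$ close to $\theta$. Then $\theta$-stable points are $\vartheta$-stable, and $\vartheta$-semistable points are $\theta$-semistable. So $\cY_c^\st=(Y_c\cap R^\st)/\overline P$ is open in $\cY_c^\vartheta$. For $\lambda\in\C^I$, consider
\[
M_c\xleftarrow{\ p\ }\mu_\hbar^{-1}(\lambda)^\st/\overline P\xrightarrow{\ j\ }\cY_c^\st .
\]
The map $p$ is a $G/P$-bundle. The map $j$ embeds the transverse zero locus of the section $\mu_\hbar-\lambda$ of the bundle $\fn$, and this bundle restricts to the relative cotangent bundle of $p$. So in Chow groups and in cohomology,
\begin{equation}\label{eq:transfer}
p_*j^*j_*p^*=\pm\chi(G/P),\qquad j_*p^*f=f\,e(\fn)\quad\text{for }f\in A^*(B\G).
\end{equation}
In particular, $f$ vanishes rationally on $M_c$ if and only if $f\,e(\fn)$ vanishes rationally on $\cY_c^\st$. If $\mu_\hbar^{-1}(\lambda)$ has no strictly semistable points, then $j$ embeds the whole zero locus in $\cY_c^\vartheta$, and the same statements hold with $\cY_c^\vartheta$ as target.

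\section{Integral Generators}\label{sec:gen}

\begin{prop}\label{prop:gen}
For every parameter $c$, the cokernels of $A^*(B\G)\to A^*(M_c)$ and $A^*(B\G)\to PH^*(M_c,\Z)$ are killed by $d$.
\end{prop}
\begin{proof}
Write $M=M_c$. Suppose first that $\alpha_\infty=1$ for some vertex $\infty$. Then $M$ has a universal family $V$ with $V_\infty$ trivial. On dimension vectors of $\Gamma$ put
\[
\Theta(\gamma)=\sum_i\theta_i\gamma_{i,0}+C\sum_i(\gamma_{i,3}-\gamma_{i,0}),\qquad C\gg0.
\]
In $\widehat V$ the arrows $\tau,p_h,u_0$ are invertible. So a subrepresentation has $\gamma_{i,3}\geq\gamma_{i,0}$, with equality for all $i$ only if it comes from a subrepresentation of $V$. Thus $\widehat V$ is $\Theta$-stable when $V$ is stable. Its dimension vector has an entry $1$, so we may perturb $\Theta$ to be generic.

By \cite{King}, the $\Theta$-stable admissible representations of level $\lambda$ have a projective fine moduli scheme $\mathcal Q$. Normalize its universal family $W$ so that $W_{\infty,0}$ is trivial. The map $M\to\mathcal Q$, $V\mapsto\widehat V$, is an immersion. Indeed, $W\mapsto(W_{i,0},\tau^{-1}x_h)$ maps an open neighborhood of its image to $X_\hbar^\st/\G$, and the composite is the closed immersion of $M$.

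Consider the complex $(\partial_0,\partial_1)$ on $M\times\mathcal Q$. Omit the summand $i=\infty$ from its first and last terms, and call the resulting maps $\partial_0',\partial_1'$. A nonzero homomorphism between $\widehat V$ and $W$ is an isomorphism, hence nonzero at every vertex over $\infty$. By Lemma \ref{lem:ext}, $\partial_0'$ is injective and $\partial_1'$ is surjective on every fiber. So $\mathcal H=\ker\partial_1'/\operatorname{im}\partial_0'$ is a vector bundle of rank $2\ell$. The omitted summand gives a section $\partial_0(1_\infty)$ of $\mathcal H$. By Lemma \ref{lem:ext}(1), its zero scheme parameterizes homomorphisms $\widehat V\to W$ equal to $1$ at $(\infty,0)$. It is therefore the graph of $M\to\mathcal Q$.

Let $Z\subseteq M$ be a closed subvariety, with closure $\overline Z$ in $\mathcal Q$. On $M\times\overline Z$ the zero scheme is the graph of $Z\to M$, which is regularly embedded of codimension $2\ell$. Hence
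\[
[Z]=\mathrm{pr}_{1*}\big(e(\mathcal H)\cap[M\times\overline Z]\big).
\]
Now $e(\mathcal H)$ is an integer polynomial in the Chern classes of the components of $V$ and $W$. So $[Z]$ is an integer polynomial in those of $V$. Similarly, let $\overline M$ be a resolution of the closure of $M$ that is an isomorphism over $M$. For $\gamma\in H^*(\overline M,\Z)$ we get $\gamma|_M=\mathrm{pr}_{1*}(e(\mathcal H)\,\mathrm{pr}_2^*\gamma)$. Thus both maps are surjective.

In general, let $P$ be the stabilizer of a line in some $V_i\ne0$. By Lemma \ref{lem:legs} and the first case, $A^*(B\overline P)$ surjects onto the Chow ring and the pure cohomology of $\cY_c^\st$. By base change along $B\overline P\to B\G$, the map $p_*j^*$ takes the image of $A^*(B\overline P)$ into that of $A^*(B\G)$. By \eqref{eq:transfer}, both cokernels are killed by $\alpha_i$ for every $i$, hence by $d$.
\end{proof}

Restriction to open subsets now gives Theorem \ref{thm:gen}(1).

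\begin{remark}\label{rem:MN}
The arXiv version of \cite{MN} compactifies by homogenizing the defining relation with one variable $t$. When $Q$ has at least two arrows, the second differential of the resulting complex vanishes at graded modules killed by $t$ and by all $t^2+aa^*$. Such modules occur in the boundary, for example for two loops and $\alpha=1$. We made the $p_h$ independent arrows in order to avoid this.
\end{remark}

\section{Chow Groups with a Potential}\label{sec:pot}

\subsection{Definition and Null Pairs}
Let $w$ be a regular function on a scheme $S$ of finite type over a field. Define
\[
A_k(S,w)=\operatorname{coker}\big(A_{k+1}(S)\to A_k(w^{-1}(0))\big).
\]
The arrow is the refined Gysin map of $\{0\}\subset\mathbb A^1$. It sends $[C]$ to $[\operatorname{div}w|_C]$, or to $0$ if $w|_C=0$. It commutes with proper pushforward, flat pullback, Chern classes and refined Gysin maps \cite[Chapter 6]{Fu}. So all of these act on $A_*(S,w)$. Homotopy invariance, the projective bundle formula and the right exact localization sequence pass to the cokernel. Equivariant groups are defined as in \cite{EG}.

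Call $(S,w)$ {\em null} if $A_*(S_K,w)=0$ for every field extension $K$.

\begin{lemma}\label{lem:null}\mbox{}
\begin{enumerate}
\item Open subsets of null pairs, and affine bundles over them, are null.
\item An affine space with a nonconstant affine function is null.
\item If the fibers of $S\to S'$ over all field-valued points are null, so is $S$.
\item If $P$ is an algebraic group and $(S\times P,w\circ\mathrm{pr}_1)$ is null, so is $(S,w)$.
\item If a special group $P$ acts on a null pair, then $A^P_*(S,w)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate. In (3), a class vanishes over a generic point of $S'$, hence over a nonempty open set. So it comes from the complement, and we use Noetherian induction. For (4), restriction to $S\times\{1\}$ is left inverse to pullback. For (5), apply (3) to $S\times^PE\to E/P$, where $E$ is a free $P$-variety approximating $EP$. Its fibers are base changes of $S$, because $P$-torsors over fields are trivial.
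\end{proof}

Products of general linear groups and their parabolic subgroups are special.

\subsection{Dimensional Reduction}
The next lemma is a Chow analogue of dimensional reduction \cite[Appendix A]{Da1}. The inverse map in the proof is the localized Gysin map of Kiem and Li \cite{KL}, which we need with integer coefficients.

\begin{lemma}\label{lem:dr}
Let $E\to S$ be a vector bundle and $w$ a fiberwise linear function on it. Let $Z\subseteq S$ be the zero scheme of the corresponding section of $E^*$.
\begin{enumerate}
\item The map $A_*(Z)\to A_{*+\rk E}(E,w)$, $[C]\mapsto[E|_C]$, is an isomorphism.
\item Let $E'\subseteq E$ be a subbundle of corank $r$, with zero scheme $Z'\supseteq Z$. Under (1), pushforward $A_*(E',w)\to A_*(E,w)$ is $(-1)^r$ times the localized top Chern class $A_*(Z')\to A_{*-r}(Z)$ of the section $w$ of $(E/E')^*|_{Z'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
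The pair is null over $S\setminus Z$, so the map in (1) is surjective. Let $\pi:\widetilde S\to S$ be the blow-up of $Z$, with exceptional divisor $D$. Let $\mathcal K$ be the kernel of the surjection $\pi^*E\to\mathcal O(-D)$ given by $w$. The map $\mathcal K\to w^{-1}(0)$ is proper, and is an isomorphism away from $E|_Z$. By \cite[Example 1.8.1]{Fu}, the sequence
\[
A_*(\mathcal K|_D)\to A_*(E|_Z)\oplus A_*(\mathcal K)\to A_*(w^{-1}(0))\to0
\]
is exact. Identify the Chow groups of each bundle with those of its base. Map $A_*(E|_Z)$ to $A_*(Z)$ by the identity, and $A_*(\mathcal K)$ to $A_*(Z)$ by $z\mapsto-\pi_*(D\cdot z)$. On $A_*(\mathcal K|_D)$ both give $\pi_*(c_1(\mathcal O(-D))\cap-)$. So they define $\rho:A_*(w^{-1}(0))\to A_*(Z)$.

The group $A_*(E)$ is generated by classes over $Z$, which the Gysin map kills, and by images of classes $[\pi^*E|_C]$ for subvarieties $C\not\subseteq D$ of $\widetilde S$. On the latter, $\operatorname{div}w=[\mathcal K|_C]+[\pi^*E|_{D\cap C}]$, which $\rho$ kills. So $\rho$ descends to a left inverse of the map in (1).

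For (2), let $C\subseteq Z'$ be a subvariety. If $C\subseteq Z$, then $\rho[E'|_C]=c_r(E/E')\cap[C]$. Otherwise let $\widetilde C$ be its proper transform. Then
\[
\rho[E'|_C]=-\pi_*\big(c_{r-1}(\mathcal K/E')\cap(D\cdot\widetilde C)\big).
\]
In both cases this is the stated class, by the excess intersection formula.
\end{proof}

\subsection{Inversion and Fusion}
Consider finitely many vector spaces $V_v$, each with the flag $F_j=\ker\omega_v^j$ of some nilpotent endomorphism $\omega_v$. Let $P=\prod P_v$ be the stabilizer of the flags and $\fn=\bigoplus\fn_v$ its nilradical. Put
\[
\fn^\circ=\{\omega\in\fn\mid\omega^{-1}(F_{j-1})=F_j\text{ for all }j\geq1\}.
\]
This is the open set where all maps $F_{j+1}/F_j\to F_j/F_{j-1}$ are injective. It is stable under multiplication by $P$. Call a morphism $\Phi:S\to\prod GL(V_v)$ {\em negligible} if $(S\times\fn^\circ,\tr(\omega\Phi))$ is null.

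Put $Y(\Phi)=\Phi^{-1}(P)$. For each $v$ and $j\geq1$, let $\mathbb P_{v,j}$ parameterize subspaces $F_j\subset F^+\subseteq F_{j+1}$ of $V_v$ with $\dim F^+/F_j=1$. Let $Y_{v,j}(\Phi)\subseteq S\times\mathbb P_{v,j}$ be the subscheme where $\Phi_vF_j\subseteq F^+$ and $\Phi$ preserves all the other steps of all the flags. On it, $F_j$ and $\Phi_vF_j$ define two hyperplanes of $F^+/F_{j-1}$. They coincide exactly along $Y(\Phi)\times\mathbb P_{v,j}$. The refined Gysin map for the diagonal of the bundle of hyperplanes, followed by projection, gives
\[
r_{v,j}:A_*(Y_{v,j}(\Phi))\to A_*(Y(\Phi)).
\]

\begin{lemma}\label{lem:pres}
$A_*(S\times\fn^\circ,\tr(\omega\Phi))$ is the quotient of $A_*(Y(\Phi))$ by the images of the $r_{v,j}$. These images are unchanged if one $\Phi_v$ is replaced by its inverse. In particular, such a replacement preserves negligibility.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dr}(1), $A_*(S\times\fn,\tr(\omega\Phi))=A_*(Y(\Phi))$. Consider the subbundles
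\[
E_{v,j}=\{(F^+,\omega)\mid\omega_vF^+\subseteq F_{j-1}\}\subseteq\mathbb P_{v,j}\times\fn .
\]
They map properly to $\fn\setminus\fn^\circ$, and are jointly surjective on field-valued points. So the kernel of restriction to $S\times\fn^\circ$ is spanned by pushforwards from the $S\times E_{v,j}$. The zero scheme attached to $E_{v,j}$ is $Y_{v,j}(\Phi)$. The section in Lemma \ref{lem:dr}(2) is
\[
F_j/F_{j-1}\cong\Phi_vF_j/F_{j-1}\to F^+/F_j .
\]
It is pulled back from the regular section that cuts out the diagonal. So the pushforward is $\pm r_{v,j}$.

The map $F^+\mapsto\Phi_vF^+$ is an isomorphism $Y_{v,j}(\Phi_v^{-1})\to Y_{v,j}(\Phi_v)$ over $S$. It takes the pair of hyperplanes $(F_j,\Phi_v^{-1}F_j)$ to $(\Phi_vF_j,F_j)$. The Gysin map of a diagonal is symmetric, so the images agree. The maps $r_{v',j}$ with $v'\neq v$ are unaffected.
\end{proof}

The next operation is fusion in the sense of \cite{AMM}.

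\begin{lemma}\label{lem:fusion}
Let $\Psi=(\Phi_1,\Phi_2,\Phi')$ be negligible, where the first two flagged spaces are equal. Suppose that $P_2$ acts on $S$, conjugating $\Phi_2$ and leaving $\Phi_1,\Phi'$ invariant. Then $\Phi=(\Phi_1\Phi_2,\Phi')$ is negligible.
\end{lemma}
\begin{proof}
Let $S'\subseteq S$ be the open set where $\Phi_1$ and $\Phi_2$ do not both lie in $P_2$. We first show that $\Phi|_{S'}$ is negligible. By Lemma \ref{lem:null}(4) we may introduce a variable $k\in P_2$. Act by $k$ on $S'$ and substitute $\eta=k^{-1}\omega$. The potential becomes
\[
\tr(\eta\,\Phi_1k\Phi_2)+\tr(\omega'\Phi').
\]
By Lemma \ref{lem:null}(3), it suffices to fix $g_1,g_2$ not both in $P_2$, and to show that $P_2\times\fn_2^\circ$ is null for the function $\tr(\eta g_1kg_2)+\mathrm{const}$.

If $g_1kg_2\notin P_2$ for every geometric point $k$, the function is affine and nonconstant in $\eta\in\fn_2$ for each $k$, and we are done. If $g_2\eta g_1\notin\fn_2$ for every geometric point $\eta\in\fn_2^\circ$, it is affine and nonconstant in $k\in\fp_2$ for each $\eta$, and again we are done.

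Otherwise choose $k\in P_2$ and $\eta\in\fn_2^\circ$ with $g_1kg_2\in P_2$ and $g_2\eta g_1\in\fn_2$. Suppose that $g_2F_{j-1}=F_{j-1}$. Then $\eta g_1F_j\subseteq F_{j-1}$, so $g_1F_j=F_j$. Hence $g_2F_j=k^{-1}g_1^{-1}F_j=F_j$. By induction $g_1,g_2\in P_2$, a contradiction.

By localization and Lemma \ref{lem:dr}(1) on $S\setminus S'$, the group of Lemma \ref{lem:pres} for $\Phi$ is now generated by $A_*(Y(\Psi))$, over any field extension. By hypothesis, $A_*(Y(\Psi))$ is spanned by the images of the maps $r_{v,j}$ for $\Psi$. For $v\neq2$, the scheme $Y_{v,j}(\Psi)$ is closed in the corresponding scheme for $\Phi$. It carries the same pair of hyperplanes, because $\Phi_2$ preserves the flag there. So these images are relations for $\Phi$. For $v=2$ the same argument applies after inversion, since $(\Phi_1\Phi_2)^{-1}F_j=\Phi_2^{-1}F_j$ when $\Phi_1$ preserves the flag.
\end{proof}

\subsection{Application to Quivers}
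Let $F$ be the kernel flag of a nilpotent element of $\fg$. Let $R^F\subseteq R$ be the subspace where $x_hF_j\subseteq F_j$ for all $h$ and $j$.

\begin{prop}\label{prop:key}
For $\hbar=0,1$, the pair $\big((X_\hbar\setminus R^F)\times\fn^\circ,\ \tr(\omega\mu_\hbar)\big)$ is null.
\end{prop}
\begin{proof}
Take independent $\omega_h\in\fn^\circ_{t(h)}$ for $h\in H$, and let $w(x)=\sum_h\tr(\omega_hx_hx_{h^*})$. For $y\in R^F$,
\[
w(x+y)=w(x)+\sum_h\tr\big(y_{h^*}(\omega_hx_h+x_h\omega_{h^*})\big).
\]
This is constant in $y$ only if $(\omega_hx_h+x_h\omega_{h^*})F_j\subseteq F_{j-1}$ for all $h,j$. In that case $x_hF_{j-1}\subseteq F_{j-1}$ implies $\omega_hx_hF_j\subseteq F_{j-1}$, that is, $x_hF_j\subseteq F_j$. By induction $x\in R^F$. Thus $w$ is affine and nonconstant on each nonzero coset of $R^F$, and $(R\setminus R^F,w)$ is null. Taking $\omega_h=\epsilon(h)\omega_{t(h)}$ settles $\hbar=0$.

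For $\hbar=1$, the same calculation shows that $(g_h)_{h\in H}$ is negligible on $X_1\setminus R^F$. The group $\prod_hP_{t(h)}$ acts on this variety by $x_h\mapsto k_hx_hk_{h^*}^{-1}$, and $k_h$ conjugates $g_h$ and fixes the other factors. Invert the $g_h$ with $\epsilon(h)=-1$, using Lemma \ref{lem:pres}. Then multiply the factors at each vertex, using Lemma \ref{lem:fusion} repeatedly. So $\Phi_1$ is negligible, and $\tr(\omega\Phi_1)=\tr(\omega\mu_1)$.
\end{proof}

\section{Transfer of Relations}\label{sec:rel}

\subsection{Specialization}
Let $\cN\subset\fg$ be the nilpotent cone. For a locally closed $G$-stable $Z\subseteq R$, put
\[
\sA_\hbar(Z)=A^G_*\big((Z\cap X_\hbar)\times\cN,\ \tr(\omega\mu_\hbar)\big).
\]
Suppose $Z$ is stable under rescaling of arrows. The family over $\hbar\ne0$ is then trivial, up to multiplying the potential by a unit. Extend a class across $\hbar=0$ and apply the Gysin map there. As in \cite[\S20.3]{Fu}, this defines an $A^*(BG)$-linear map
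\[
\mathrm{sp}:\sA_1(Z)\to\sA_0(Z),
\]
compatible with flat pullback and proper pushforward. The same applies with $\cN$ replaced by a locally closed union of orbits.

For a field $\Bbbk$, put $h_\Bbbk(Z)=\sum_k\dim\big(\sA_0(Z)_k\otimes\Bbbk\big)\,y^{k-\frac12\dim R}$. Let $\mathcal I$ be the variety of pairs consisting of a representation of $Q$ on $V$ and a nilpotent endomorphism of it. Put $n_\alpha(y)=|\mathcal I(\mathbb F_y)|/|G(\mathbb F_y)|$, expanded in $y^{-1}$. Hua's formula \cite{Hua,Ha} reads
\begin{equation}\label{eq:hua}
\sum_\alpha n_\alpha z^\alpha=\operatorname{Exp}\Big(\sum_{\alpha\neq0}\frac{\mathsf a_\alpha(y)}{y-1}z^\alpha\Big),
\end{equation}
where $\operatorname{Exp}$ is the plethystic exponential.

\begin{prop}\label{prop:sp}
The map $\mathrm{sp}:\sA_1(R)\to\sA_0(R)$ is an isomorphism of free abelian groups, and $h_\Bbbk(R)=n_\alpha$.
\end{prop}
\begin{proof}
Let $C\subseteq\cN$ be a locally closed union of orbits. Lemma \ref{lem:dr}, applied to the arrows of $\overline\Omega$, identifies $A^G_*(R\times C,\tr(\omega\mu_0))$ with $A^G_{*-\frac12\dim R}(\mathcal I|_C)$. Over one orbit $O$, $\mathcal I$ is a vector bundle. The stabilizer of a point of $O$ is an extension of a product of general linear groups by a unipotent group. So $A^G_*(\mathcal I|_O)$ is free and maps isomorphically to equivariant Borel--Moore homology, which vanishes in odd degrees. By induction on the number of orbits, the same holds for all $C$, and the localization sequences for $\hbar=0$ are short exact. Summing over orbits gives $h_\Bbbk(R)=n_\alpha$.

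Write $O=G\times^P\fn^\circ$. The potential vanishes on $(X_\hbar\cap R^F)\times\fn^\circ$. By Proposition \ref{prop:key} and Lemma \ref{lem:null}(5), the maps
\[
A^G_*(O)=A_*^P(\fn^\circ)\to A^G_*(X_\hbar\times O,\tr(\omega\mu_\hbar)),\qquad z\mapsto[X_\hbar\cap R^F]\times z,
\]
are surjective for $\hbar=0,1$. They commute with $\mathrm{sp}$. For $\hbar=0$ this is a surjection between free $A_G^*(O)$-modules of rank one, hence an isomorphism. So $\mathrm{sp}$ is an isomorphism over each orbit. The localization sequences are right exact for $\hbar=1$ and short exact for $\hbar=0$. A diagram chase and induction on the number of orbits finish the proof.
\end{proof}

\subsection{The Stable Locus}
For the rest of this section, $d=1$ and $\theta$ is generic.

\begin{prop}\label{prop:ss}
The map $\mathrm{sp}:\sA_1(R^\st)\to\sA_0(R^\st)$ is an isomorphism of free abelian groups, and $h_\Bbbk(R^\st)=\mathsf a_\alpha(y)/(y-1)$.
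\end{prop}
\begin{proof}
Let $S=G\times^P(R_L^\sst\times R_+)$ be an HN stratum. The space $R_L$, with its group $L$, is the representation space of a disjoint union of copies of $Q$. So $\sA_\hbar(R_L^\sst)$ is defined, and Proposition \ref{prop:sp} applies to $R_L$. We may compute $\sA_\hbar(S)$ on $R_L^\sst\times R_+\times\cN$, equivariantly for $L$. On the part where $\omega\in\cN\cap\fp=\cN_L+\fu$, the potential is pulled back from $R_L^\sst\times\cN_L$. Pullback and pushforward give a map
\[
\nu:\sA_\hbar(R_L^\sst)\to\sA_\hbar(S).
\]
It commutes with $\mathrm{sp}$, and raises degree by $\dim R_+=\frac12(\dim R-\dim R_L)$. The part where $\omega\notin\fp$ is null: by Lemma \ref{lem:affine} we may replace $R_+$ by $\fu$, on which the potential is affine and nonconstant. So $\nu$ is surjective.

By Proposition \ref{prop:sp}, $\mathrm{sp}$ is surjective for $R_L$. It is therefore surjective for $R_L^\sst$, for $S$, and for the whole unstable locus. Since it is bijective for $R$, localization shows that it is bijective for $R^\st$.

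To compute $h_\Bbbk$ we use the argument of Atiyah and Bott \cite{AB}. Let $R'$ be an open union of strata in which $S$ is closed. Consider
\[
\sA_0(R_L^\sst)\xrightarrow{\nu}\sA_0(S)\to\sA_0(R')\to\sA_0(R_L^\sst),
\]
where the last map is restriction to $L$ followed by refined pullback along $R_L^\sst\times\mathfrak l\to R'\times\fg$. The normal bundle of $S$ restricts to $R_-/(\fg/\fp)$ on $R_L^\sst$, and the normal space of $\fp$ in $\fg$ is $\fg/\fp$. By the self-intersection formula, the composite is multiplication by $e(R_-)$.

This multiplication is injective after tensoring with any field $\Bbbk$. Indeed, restriction from $L$ to a maximal torus is split injective. The block scalars form a direct factor $\Gm^r$ of the torus, and act trivially. So the torus-equivariant group consists of polynomials in variables $z_1,\dots,z_r$ with coefficients in a $\Bbbk$-vector space. The leading term of $e(R_-)$ in these variables is a product of factors $z_a-z_b$ with $a\neq b$, which is nonzero over $\Bbbk$.

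It follows that $h_\Bbbk(R)=\sum h_\Bbbk(R_L^\sst)$, summed over HN types. The same argument applies to a product of spaces $R(\beta)$ with the product stratification. Define $b_\beta$ recursively by $n_\beta=\sum\prod_ab_{\beta^a}$, summed over decompositions of $\beta$ with increasing slopes. Descending induction on the number of factors gives
\[
h_\Bbbk\Big(\prod_aR(\beta^a)^\sst\Big)=\prod_ab_{\beta^a}.
\]
Factoring \eqref{eq:hua} by slope and using genericity, we find $b_\alpha=\mathsf a_\alpha/(y-1)$. Finally, $\sA_0(R^\st)$ is finitely generated in each degree and $h_\Bbbk$ is independent of $\Bbbk$, so the group is free.
\end{proof}

\subsection{Relations in the Chow Ring}\label{sec:add}
We recall two facts about $\fM=\fM^0_\theta(\alpha)$ from \cite{CBVdB}; see also \cite{HLRV2,Da2} for quivers with loops. First, the family $\fM^\lambda_\theta(\alpha)$ over $\lambda$ has constant cohomology. So the kernel of $H^*(B\G,\Q)\to H^*(\fM^\lambda_\theta(\alpha),\Q)$ does not depend on $\lambda$. Nor does it depend on the generic $\theta$, since stability is automatic for general $\lambda$. Second,
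\begin{equation}\label{eq:kac}
\sum_k\dim H^{2k}(\fM,\Q)\,y^{\ell-k}=\mathsf a_\alpha(y).
\end{equation}

Also $H^*(\fM,\Z)=PH^*(\fM,\Z)$. Indeed, the scaling action filters $\fM$ by affine bundles over smooth projective varieties. A Borel--Moore class on such a bundle is pulled back from the base. It therefore extends to a smooth compactification of the bundle that maps both to the base and to $\overline{\fM}$. Pushing forward and inducting over the filtration extends every class to $\overline{\fM}$. By Proposition \ref{prop:gen}, we have $H^*(\fM,\Z)=A^*(B\G)/\mathcal J$ for an ideal $\mathcal J$; compare \cite{MNK}.

\begin{prop}\label{prop:upper}
The ring $A^*(B\G)/\mathcal J$ is torsion-free, and $\mathcal J$ maps to zero in $A^*(M_c)$ for every parameter $c$.
\end{prop}
\begin{proof}
We may take $\hbar\in\{0,1\}$. The hyperplane $\fg_q=\{\omega\mid\tr(\omega q)=0\}$ contains $\cN$. The function $\tr(\omega(\mu_\hbar-\lambda))$ on $X_\hbar^\st\times\fg_q$ extends our potential. Its zero scheme in the sense of Lemma \ref{lem:dr} is $\mu_\hbar^{-1}(\lambda+\C q)^\st$. The line $\lambda+\C q$ is transverse to $\delta_\hbar=0$ at $\lambda$, so $\mu_\hbar^{-1}(\lambda)^\st$ is open in this scheme. Pushforward, Lemma \ref{lem:dr}(1) and restriction give a homogeneous $A^*(BG)$-linear map
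\[
\rho_c:\sA_\hbar(R^\st)\to A_G^*\big(\mu_\hbar^{-1}(\lambda)^\st\big)=A^*(M_c)[u].
\]
Here $u$ comes from the splitting $G\cong\G\times\Gm$.

We claim that $1$ is in the image. Let $B$ be a Borel subgroup with nilradical $\fn$, and work $B$-equivariantly. The smooth variety $\mu_\hbar^{-1}(\mathfrak b)^\st\times\fn$ defines a class on $X_\hbar^\st\times\cN$. By Lemma \ref{lem:dr}(2), its image is, up to sign, the localized top Chern class of the section $\mu_\hbar-\lambda$ of $\mathfrak b/\C q$ on $\mu_\hbar^{-1}(\mathfrak b)^\st$. This section is transverse along $\mu_\hbar^{-1}(\lambda)^\st$, so the image is $\pm1$. Now multiply by an element of $A^*(BB)$ whose integral over $G/B$ is $1$, and push forward along $G/B$. This proves the claim.

For $c=(0,0)$ we obtain a surjection $\sA_0(R^\st)\to H^*(\fM,\Z)[u]$. The element $1$ sits in the degree recorded by $y^{\ell-1}$. By Proposition \ref{prop:ss} and \eqref{eq:kac}, the source is free and has the same rank as the target in each degree. So the map is an isomorphism, and $H^*(\fM,\Z)$ is torsion-free. Moreover $\mathcal J$ annihilates $\sA_0(R^\st)\cong\sA_1(R^\st)$. It therefore annihilates $1\in\operatorname{im}\rho_c$ for every $c$.
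\end{proof}

\section{Absence of Further Relations}\label{sec:low}

\subsection{Bruhat Decomposition}
Let $\mathbb V$ be a vector space with a basis indexed by a finite set $\mathbb I$. Let $T\subset GL(\mathbb V)$ be the diagonal torus and $\sN$ its normalizer. For a partition $\Pi$ of $\mathbb I$, put $L_\Pi=\prod_{J\in\Pi}SL(\C^J)$ and $T_\Pi=T\cap L_\Pi$. A {\em tile} is a connected component $mT_\Pi$ of some $\sN\cap L_\Pi$. The tiles contained in $T$ are the tori $T_\Pi$, and all of them contain $1$.

Call $f:S\to\sN$ {\em tame} if every simple constituent of the perverse cohomology of $Rf_!\Q$ is a constant sheaf on a tile. Tameness has the two-out-of-three property for open-closed decompositions of $S$. It is unchanged by passing to an affine bundle over $S$. It is preserved by products, and by restriction over a union of components of $\sN$.

The cocharacters of $T_\Pi$ are spanned by the $e_k-e_l$ for the edges $kl$ of any graph whose components are the blocks of $\Pi$. A homomorphism of tori that is surjective on cocharacters is a trivial torus bundle, so its direct images of $\Q$ are constant.

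For maximal unipotent subgroups $N,N'$ normalized by $T$, define $b_{N,N'}(g)\in\sN$ by $g\in Nb_{N,N'}(g)N'$. On each Bruhat cell this is a morphism, and the two unipotent factors can be chosen algebraically. When composing with $b_{N,N'}$, we always replace the source by the disjoint union of the preimages of the cells. The following recursion is the one used in \cite{Me}.

\begin{lemma}\label{lem:bruhat}
Let $m:S\to\sN$ be tame. For any $N,N',N''$, the map $(z,n)\mapsto b_{N,N''}(m(z)n)$ on $S\times N'$ is tame.
\end{lemma}
\begin{proof}
We induct on the number of roots of $N'$ that are not roots of $N''$. If there are none, the map is $m$. Otherwise choose such a root $\gamma$, simple for $N'$, and let $N_1$ be the reflection of $N'$ in $\gamma$. Then $N'=U_\gamma(N'\cap N_1)$ and $N_1=(N'\cap N_1)U_{-\gamma}$, with $U_{-\gamma}\subseteq N''$. So it is equivalent to treat $b_{N,N''}(m(z)un_1)$ on $S\times U_\gamma\times N_1$. By induction it suffices to show that $b_{N,N_1}(m(z)u)$ is tame, since the right unipotent factor of $m(z)u$ can be absorbed in $n_1$.

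Work over one component of $\sN$. If $mU_\gamma m^{-1}\subseteq N$, or if $u=1$, the value is $m(z)$. Otherwise $mU_{-\gamma}m^{-1}\subseteq N$, and $u\in U_{-\gamma}\,r(u)\,U_{-\gamma}$. Here $r$ identifies $U_\gamma\setminus1$ with the antidiagonal matrices of the $SL_2$ of $\gamma$. The value is then $m(z)r(u)$. Multiplication maps the product of a tile for $\Pi$ with $r(U_\gamma\setminus1)$ onto a tile for the partition generated by $\Pi$ and $\gamma$, as a trivial torus bundle. Tameness follows.
\end{proof}

Now let $\mathbb V=\bigoplus_iV_i$, and let $B=TN\subset G$ be the upper triangular subgroup. Write $\Phi=\Phi_1$, and let $X^\circ\subseteq X_1$ be the open set where the loops in $\Omega$ are invertible. Put $Y=X^\circ\cap\Phi^{-1}(B)$, and let $\pi:Y\to T$ be the diagonal part of $\Phi$.

\begin{prop}\label{prop:tame}
The map $\pi$ is tame, as is its restriction to the semistable locus $Y^\sst$.
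\end{prop}
\begin{proof}
Write $b$ for the Bruhat projection relative to upper triangular matrices.

{\em One arrow.} Let $a\in\Omega$, and work in $GL(V_{t(a)}\oplus V_{s(a)})$. Let $U_\pm$ be the two block unipotent subgroups, and put $N_\pm=(N_{t(a)}\times N_{s(a)})U_\pm$. By Lemma \ref{lem:bruhat}, $b_{N_-,N_-}$ is tame on $N_+$. The rank of the upper right block is constant on these Bruhat cells, so for a loop we may restrict to the locus where that block is invertible. By the lemma again, $b_{N_-,N_+}(n_+n_-)$ is tame on the resulting subset of $N_+\times N_-$. Discarding affine factors, we may take $n_\pm\in U_\pm$. As in \cite{Bo}, the product
\[
\begin{pmatrix}1&x_a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\x_{a^*}&1\end{pmatrix}
\]
lies in $U_-\big(GL(V_{t(a)})\times GL(V_{s(a)})\big)U_+$ exactly when $g_a$ is invertible, and its middle factor is then $(g_a,g_{a^*}^{-1})$. Restricting over the block diagonal components of $\sN$ shows that $(b(g_a),b(g_{a^*}^{-1}))$ is tame. Taking the product over $a$, we find that $(b(g_h^{\epsilon(h)}))_{h\in H}$ is tame on $X^\circ$.

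{\em Multiplying two factors.} Suppose that $(m_1,m_2,m')=(b(\Psi_1),b(\Psi_2),b(\Psi'))$ is tame, where $\Psi_1,\Psi_2$ are consecutive factors at a vertex $i$. The group $N_i$ acts on $X^\circ$ conjugating $\Psi_2$ alone. So $b(\Psi_1\Psi_2)$ may be replaced by $b(\Psi_1n\Psi_2)$ with a new variable $n\in N_i$, and then by $b(m_1nm_2)$. Work over one component, and apply Lemma \ref{lem:bruhat}, with $N''$ obtained by conjugating the first block by $m_2$. It shows that
\[
\big(b(m_1nm_2)m_2^{-1},\ m_2,\ m'\big)
\]
is tame.

It remains to apply $(m_1,m_2,m')\mapsto(m_1m_2,m')$ to a block diagonal tile for a partition $\Pi$. On cocharacters, this map identifies the two copies of the basis of $V_i$, twisted by the permutation of $m_2$. That permutation preserves the blocks of $\Pi$. So the map is a trivial torus bundle over a coset of $T_{\Pi'}$, where $\Pi'$ is generated by $\Pi$ after the untwisted identification. The determinant on a block of $\Pi'$ is a product of determinants on blocks of $\Pi$, hence is $1$. So this coset is a tile.

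By iteration $b\circ\Phi$ is tame. Its restriction over $T$ is $\pi$.

{\em The semistable locus.} We induct on $\alpha$, using slope semistability. Cut the intersection of $Y$ with an unstable HN stratum according to the $B$-orbits in $G/P$. Up to a permutation of the basis, each piece is the product of an affine space with
\[
\{x\in X^\circ\cap(R_L^\sst\times R_+)\mid\Phi(x)\in B'\},
\]
for a Borel subgroup $B'\supset T$. By Lemma \ref{lem:affine}, this is an iterated affine bundle over a product of varieties $Y^\sst$ of smaller dimension vectors, compatibly with $\pi$. So these pieces are tame, and hence so is $Y^\sst$.
\end{proof}

\subsection{A Weight Argument}
Let $d=1$ and let $\theta$ be generic. Put $T_0=\{q\in T\mid\det q=1\}$. Then $\pi$ induces a smooth map $\overline\pi:Y^\st/\overline B\to T_0$, of relative dimension $n$, say. Its fibers $\cY_q$ are open in the varieties $\cY_c^\vartheta$ of Section \ref{sec:legs}. By Lemma \ref{lem:legs} and Proposition \ref{prop:gen}, $H^*(B\overline T,\Q)$ surjects onto $PH^*(\cY_q,\Q)$.

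\begin{prop}\label{prop:weights}
A class in $H^*(B\overline T,\Q)$ that vanishes on some $\cY_q$ vanishes on $\cY_1$.
\end{prop}
\begin{proof}
First, $\overline\pi$ is tame. Indeed, $R\pi_!\Q$ on $Y^\st$ is an iterated extension of the complexes $R\overline\pi_!\Q\otimes H^j_c(\overline B)[-j]$. A constituent of $R\overline\pi_!\Q$ of the wrong kind, chosen in the highest possible perverse degree, would survive in the term $j=2\dim\overline B$.

We use the following properties of complexes of mixed Hodge modules \cite[\S\S4.5--4.6]{Sa}. An upper bound on weights can be checked on stalks. Pure complexes are sums of shifts of simple objects. Finally, $\Hom(K,K'[1])=0$ if $K$ has weights $\leq0$ and $K'$ has weights $\geq0$.

Choose a homogeneous basis of $H^{\leq2n}(B\overline T,\Q)$. An element of degree $2k$ gives, by cup product and trace, a morphism $R\overline\pi_!\Q\to\Q_{T_0}(k-n)[2k-2n]$. Their sum fits in a triangle
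\[
R\overline\pi_!\Q\xrightarrow{\ \kappa\ }\mathcal A\to\mathcal C\to,
\]
with $\mathcal A$ pure of weight $0$. On the stalk at $q$, the map $\kappa$ is dual to $H^*(B\overline T,\Q)\to H^*(\cY_q,\Q)$. By generation, its kernel on $H^k_c(\cY_q)$ has weights $\leq k-1$. Its cokernel in degree $k$ has weight $k$. So $\mathcal C$ has weights $\leq0$.

We now form a weight decomposition, as in \cite{Bon}. Put $\mathcal P=\bigoplus_k\operatorname{gr}^W_k{}^pH^k(\mathcal C)[-k]$. The natural map from ${}^p\tau_{\leq k}\mathcal C$ to the $k$th summand extends to $\mathcal C$, by the vanishing above. We get a map $\mathcal C\to\mathcal P$ whose fiber has weights $\leq-1$. So the cokernel of $\kappa_q$ injects into $H^*(\mathcal P_q)$. That is,
\[
\operatorname{im}\kappa_q=\ker\big(H^*(\mathcal A_q)\to H^*(\mathcal P_q)\big).
\]
By tameness and purity, the complex underlying $\mathcal P$ is a sum of shifts of sheaves $\Q_{T_\Pi}$. A morphism $\Q_{T_0}[a]\to\Q_{T_\Pi}[b]$ induces the same map on stalk cohomology at all points of the connected variety $T_\Pi$. Hence there are subspaces $K_\Pi$, independent of $q$, with
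\[
\operatorname{im}\kappa_q=\bigcap_{\Pi:\ q\in T_\Pi}K_\Pi .
\]
Every $T_\Pi$ contains $1$, so $\operatorname{im}\kappa_1\subseteq\operatorname{im}\kappa_q$. Now take annihilators.
\end{proof}

\subsection{Degeneration}\label{sec:degen}
For $x\in R$ and $\zeta\in\C$, define $x(\zeta)$ as follows. For $a\in\Omega$, put $x(\zeta)_a=1+\zeta x_a$ if $a$ is a loop, and $x(\zeta)_a=\zeta x_a$ otherwise. Put $x(\zeta)_{a^*}=\zeta^2x_{a^*}$. Then
\[
\Phi(x(\zeta))=1+\zeta^3\mu_0(x)+O(\zeta^4).
\]
Consider the quotient by $\G$ of
\[
\{(\zeta,x)\mid x\in R^\st,\ x(\zeta)\in X^\circ,\ \zeta^{-3}(\Phi(x(\zeta))-1)=0\}.
\]
Its fiber at $\zeta=0$ is $\fM^0_\theta(\alpha)^\st$, and its other fibers are the stable locus of $\cM^1_\theta(\alpha)^\circ$. The family is smooth, because on each fiber the defining map is a submersion to the hypersurface $\delta_{\zeta^3}=0$. This construction makes sense for all $\alpha$ and $\theta$.

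\begin{prop}\label{prop:lower}
Let $d=1$ and let $\theta$ be generic. If $f\in H^*(B\G,\Q)$ vanishes on $\cM^q_\theta(\alpha)^\circ$, then it vanishes on $\fM^0_\theta(\alpha)$.
\end{prop}
\begin{proof}
By \eqref{eq:transfer}, $f\,e(\fn)$ vanishes on $\cY_q$. By Proposition \ref{prop:weights} it vanishes on $\cY_1$. By \eqref{eq:transfer} again, $f$ vanishes on $\cM^1_\theta(\alpha)^\circ$. Every compact cycle in $\fM^0_\theta(\alpha)$ moves to nearby fibers of the family above, so $f$ pairs to zero with it.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
Suppose $d=1$. There are no strictly semistable modules, so we may perturb $\theta$ to be generic without changing $U$. By Propositions \ref{prop:gen} and \ref{prop:upper}, we have surjections
\[
H^*(\fM(\alpha),\Z)=A^*(B\G)/\mathcal J\twoheadrightarrow A^*(U)\twoheadrightarrow PH^*(U,\Z).
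\]
The composite is rationally injective by Proposition \ref{prop:lower}, and its source is torsion-free. This proves Theorem \ref{thm:main}(1).

Now let $d$ be arbitrary. For each $i$ with $\alpha_i>0$, apply Section \ref{sec:legs} to a line in $V_i$, choosing $\vartheta$ near $\theta$ with $\theta^+$ generic. This gives a variety $U_i^+$ to which (1) applies. By \eqref{eq:transfer}, multiplication by $d$ on the cycle map $A^*(U)\to PH^*(U,\Z)$ factors through the direct sum of the cycle maps of the $U_i^+$. After inverting $d$, the cycle map of $U$ is thus a retract of an isomorphism of finitely generated free modules. So it is itself such an isomorphism.

To find the ranks, use complete flags. By \eqref{eq:transfer} and (1), $PH^*(U,\Q)$ is isomorphic, with a shift of degree by $2\dim\fn$, to the image of $e(\fn)H^*(B\G,\Q)$ in $H^*(\fM(\alpha^+),\Q)$. The class $e(\fn)$ is the Vandermonde determinant. The surjection $H^*(B\overline T,\Q)\to H^*(\fM(\alpha^+),\Q)$ is equivariant for the Weyl group of $G$; see \cite[\S1.4]{DH}. So this image is the sign-isotypic part. The formula of \cite{HLRV2} says, after Poincar\'e duality, that
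\[
\sum_k\dim H^{2k+2\dim\fn}(\fM(\alpha^+),\Q)^{\mathrm{sgn}}\,y^{\ell-k}=\mathsf a_\alpha(y).
\]
This proves (2).

Generic character varieties are the varieties $\cM_0^q(\alpha)^\circ$ of comet-shaped quivers, and all modules in question are simple \cite{CBS,HLRV1}. A loop $a$ gives the pair of invertible matrices $x_a$ and $x_a^{-1}+x_{a^*}$, whose commutator is $g_ag_{a^*}^{-1}$. This gives Corollary \ref{cor}(1).

For Corollary \ref{cor}(2), filter $K_0(U)$ by codimension of support. The ring map $A^*(U)\to\operatorname{gr}K_0(U)$ is surjective with torsion kernel \cite[Examples 15.1.5 and 15.3.6]{Fu}, so it is an isomorphism. The ring $A^*(U)$ is generated by Chern classes of bundles $E$ associated to representations of $\G$. The image of $c_k(E)$ is the class of $\gamma^k(E-\rk E)$, which comes from the representation ring of $\G$. The assertion follows.\qed

\subsection{Proof of Theorem \ref{thm:walls}}
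Use complete flags, so that $\lambda$ ranges over diagonal matrices and weights are functions on the basis $\mathbb I$. We only use weights for which distinct nonempty subsets of $\mathbb I$ have distinct averages. Fix such a $\vartheta$ near $\theta$. Apply Theorem \ref{thm:main}(1) and Section \ref{sec:add} to $Q^+$. They show that, for every parameter $c$,
\[
A^*(\cY_c^\vartheta)_\Q=PH^*(\cY_c^\vartheta,\Q)=\mathsf H,
\]
where $\mathsf H$ is a quotient of $H^*(B\overline T,\Q)$ independent of $c$. We shall compute the kernel of $\mathsf H\to H^*(\cY_c^\st,\Q)$.

Since $d=1$, no $0<\beta<\alpha$ is proportional to $\alpha$. So a point that is not $\theta$-stable is $\vartheta'$-unstable for some $\vartheta'$ near $\theta$, and finitely many $\vartheta'$ suffice. Thus $\cY_c^\vartheta\setminus\cY_c^\st$ is the union of the closed $\vartheta'$-unstable loci.

Fix $\vartheta'$. The $\vartheta'$-HN type of a flagged representation is an ordered partition $\Pi=(J_1,\dots,J_r)$ of $\mathbb I$, recording where the flags induced on the subquotients jump. Let $Z_c^\Pi\subseteq\cY_c^\vartheta$ be the corresponding stratum. It is empty unless $c$ lies in
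\[
\mathcal T_\Pi=\{c\mid\delta_\hbar(\lambda|_{J_a})=0\text{ for all }a\},
\]
which is smooth and connected. It is also empty unless $\theta(J_a)=0$ for all $a$, because points of $\cY_c^\vartheta$ are $\theta$-semistable.

Filtrations of type $\Pi$ form the $B$-orbit of the coordinate filtration. Apply Lemma \ref{lem:affine} to the latter, with $\fv=\fn\cap\fu$. Its hypothesis holds: a homomorphism orthogonal to $\fv_{ab}$ respects the flags, and so vanishes by comparison of slopes. Hence the locus in $Y_c$ whose HN filtration is the coordinate filtration is an iterated affine bundle over the product of the stable flagged varieties for the $J_a$. This has two consequences. The $Z_c^\Pi$ form a smooth family $Z^\Pi\to\mathcal T_\Pi$. And by Lemma \ref{lem:legs} and Proposition \ref{prop:gen}, $H^*(B\overline T,\Q)$ surjects onto $PH^*(Z_c^\Pi,\Q)$.

Take the closure of $Z^\Pi$ in the family of the $\cY_c^\vartheta$ over $\mathcal T_\Pi$, and let $z_{\Pi,c}$ be the refined pullback of its class to the fiber at $c$. This cycle is supported on $Z_c^\Pi$ and more unstable strata, and it restricts to the fundamental class of $Z_c^\Pi$. The lowest weight part $\bigoplus_kW_{-k}H_k^{\mathrm{BM}}$ of Borel--Moore homology is right exact for open-closed decompositions. By induction over the strata, for the $\vartheta'$-unstable locus it is generated over $H^*(B\overline T,\Q)$ by the $z_{\Pi,c}$. For a finite union of closed sets, it is spanned by the images from those sets.

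So the kernel of $\mathsf H\to H^*(\cY_c^\st,\Q)$ is the ideal generated by the $z_{\Pi,c}$, over all $\vartheta'$ and all unstable types $\Pi$ with $c\in\mathcal T_\Pi$ and $\theta(J_a)=0$ for all $a$. These cycles already vanish in $A^*(\cY_c^\st)$. Hence $A^*(\cY_c^\st)_\Q=PH^*(\cY_c^\st,\Q)$.

The element $z_{\Pi,c}\in\mathsf H$ is independent of $c\in\mathcal T_\Pi$. Indeed, elements of $\mathsf H$ are detected by finitely many compact cycles in any one fiber. These cycles move to nearby fibers without changing their pairings with classes defined on the whole family. So $z_{\Pi,c}$ is locally constant in $c$.

For $\lambda\in\C^I$, the condition $c\in\mathcal T_\Pi$ says that the dimension vector $\beta$ of each block satisfies $q^\beta=1$ if $\hbar\ne0$, and $\lambda\cdot\beta=0$ if $\hbar=0$. So the kernel of $H^*(B\overline T,\Q)\to H^*(\cY_c^\st,\Q)$ depends only on the set in the statement of the theorem. By \eqref{eq:transfer}, the same is true of the kernel for $M_c$, and that kernel is the same in the Chow ring and in cohomology. Proposition \ref{prop:gen} completes the proof.\qed

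\subsection{Proof of Theorem \ref{thm:gen}(2)}
The example comes from O'Grady's singularity and its failure to be factorial \cite{LS,Pe}. Order the loops as $a<a^*<b<b^*$; the algebra $\Lambda^q$ does not depend on this choice \cite{CBS}. Consider the function $f=\det[x_a,x_{a^*}]$ on the smooth family of Section \ref{sec:degen}.

We first describe the fiber $\fM^0_0(2)^\st$. The traceless parts of the four matrices define a map $\mathfrak{sl}_2^*\to\C^4$, and $\mu_0=0$ says that its image is isotropic. The representation is simple exactly when these traceless parts span a plane that is nondegenerate for the Killing form. Since $PGL_2=SO_3$, the fiber is the product of $\C^4$ with the variety of pairs consisting of a Lagrangian plane $E\subset\C^4$ and a nondegenerate element of $S^2E$. On it $\operatorname{div}f=2D_0$, where $D_0$ is the preimage of an irreducible hyperplane section of the Lagrangian Grassmannian.

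The class of $D_0$ is nonzero modulo $2$. To see this, use the Leray spectral sequence over the Grassmannian. The first cohomology of the fiber is generated by the discriminant, which transgresses to $\pm2c_1(E)$. So pullback is injective on $H^2(-,\Z/2)$.

On the other fibers we have irreducible solutions in $GL_2$ of
\[
AA'A^{-1}A'^{-1}\cdot CC'C^{-1}C'^{-1}=1,
\]
and $f$ is a nonzero constant multiple of $\det(AA'-A'A)$. Recall that two matrices in $GL_2$ have a common eigenline exactly when this determinant vanishes, or equivalently when their group commutator is unipotent. If $f=0$, both group commutators are therefore unipotent. If they were nontrivial, their unique fixed line would be invariant under all four matrices. So $f=0$ forces $[x_a,x_{a^*}]=0$.

Let $D$ be the reduced zero divisor of $f$ on the total space. The $2\times2$ matrix $[x_a,x_{a^*}]$ vanishes on $D$, so $2D\leq\operatorname{div}f$. Hence $D$ restricts to $D_0$ at $\zeta=0$. A compact mod $2$ cycle pairing nontrivially with $D_0$ moves to nearby fibers. So $D$ gives a nonzero element of $PH^2(U,\Z)$ for an open subset $U\subseteq\cM^1_0(2)^\st$. It follows that $PH^2(\cM^1_0(2)^\st,\Z)\neq0$, whereas $H^2(BPGL_2,\Z)=0$.\qed

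\begin{thebibliography}{CBVdB}
\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued moment maps, J. Differential Geom. 48 (1998).
\bibitem[AB]{AB} M. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem[Bo]{Bo} P. Boalch, Global Weyl groups and a new theory of multiplicative quiver varieties, Geom. Topol. 19 (2015).
\bibitem[Bon]{Bon} M. Bondarko, Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes, J. K-Theory 6 (2010).
\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, Adv. Math. 201 (2006).
\bibitem[CBVdB]{CBVdB} W. Crawley-Boevey and M. Van den Bergh, Absolutely indecomposable representations and Kac--Moody Lie algebras, with an appendix by H. Nakajima, Invent. Math. 155 (2004).
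\bibitem[Da1]{Da1} B. Davison, The critical CoHA of a quiver with potential, Q. J. Math. 68 (2017).
\bibitem[Da2]{Da2} B. Davison, The integrality conjecture and the cohomology of preprojective stacks, J. Reine Angew. Math. 804 (2023).
\bibitem[DH]{DH} B. Davison and L. Hennecart, Tautological generation of preprojective BPS cohomology, arXiv:2611.16036.
\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem[EG]{EG} D. Edidin and W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998).
\bibitem[Fu]{Fu} W. Fulton, {\em Intersection Theory}, second edition, Springer, 1998.
\bibitem[GS]{GS} H. Gillet and C. Soul\'e, Descent, motives and $K$-theory, J. Reine Angew. Math. 478 (1996).
\bibitem[Ha]{Ha} T. Hausel, Kac's conjecture from Nakajima quiver varieties, Invent. Math. 181 (2010).
\bibitem[HLRV1]{HLRV1} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, Duke Math. J. 160 (2011).
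\bibitem[HLRV2]{HLRV2} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, Ann. of Math. 177 (2013).
\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, Invent. Math. 174 (2008).
\bibitem[Hua]{Hua} J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000).
\bibitem[KL]{KL} Y.-H. Kiem and J. Li, Localizing virtual cycles by cosections, J. Amer. Math. Soc. 26 (2013).
\bibitem[Ki]{King} A. King, Moduli of representations of finite-dimensional algebras, Q. J. Math. 45 (1994).
\bibitem[Ko]{Ko} A. Komyo, Pure parts of the mixed Hodge structures of character varieties of indivisible type, arXiv:1406.2853.
\bibitem[LS]{LS} M. Lehn and C. Sorger, La singularit\'e de O'Grady, J. Algebraic Geom. 15 (2006).
\bibitem[Ma]{Ma} E. Markman, Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces, Adv. Math. 208 (2007).
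\bibitem[MN1]{MNK} K. McGerty and T. Nevins, Kirwan surjectivity for quiver varieties, Invent. Math. 212 (2018).
\bibitem[MN2]{MN} K. McGerty and T. Nevins, The pure cohomology of multiplicative quiver varieties, Selecta Math. 27 (2021); arXiv:1903.08799.
\bibitem[Me]{Me} A. Mellit, Cell decompositions of character varieties, arXiv:1905.10685.
\bibitem[Pe]{Pe} A. Perego, The 2-factoriality of the O'Grady moduli spaces, Math. Ann. 346 (2010).
\bibitem[Re]{Re} M. Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. 152 (2003).
\bibitem[Sa]{Sa} M. Saito, Mixed Hodge modules, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, On the pure part of the cohomology of character varieties, arXiv:2611.18560.
\end{thebibliography}

\end{document}
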